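\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Lagrangian fibration structures on cotangent bundles]{Lagrangian fibration structures on the cotangent bundles of surfaces and of intersections of two quadrics}
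\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all smooth projective surfaces whose cotangent bundle is fibered over an affine base in abelian surfaces minus finitely many points. Besides abelian surfaces, bielliptic surfaces and the quartic del Pezzo surfaces studied by Kim and Lee, there is exactly one: the minimal resolution of Cayley's cubic. We also describe all level sets of the Lagrangian fibration for every smooth intersection of two quadrics, in any dimension.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex.

The regular functions on the cotangent bundle of a projective manifold $Y$ form the graded ring of symmetric tensors
$$R(Y)=\bigoplus_{m\ge 0}H^0(Y,\Sym^mT_Y).$$
In a few cases they define a Lagrangian fibration whose general fiber is an abelian variety minus a subset of codimension at least two. The model is the Hitchin map \cite{Hit87}. Kim and Lee \cite{KL} showed that a del Pezzo surface of degree 4 is such a case. Its two quadratic tensors give a Lagrangian fibration over $\CC^2$. Outside five lines through the origin, the level surfaces are Jacobians of genus two curves with 16 points removed. They also described the level surfaces over these lines.

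Beauville, Etesse, H\"oring, Liu and Voisin \cite{BEHLV} constructed the fibration for a smooth intersection $X$ of two quadrics of any dimension. They showed that the general level set is an abelian variety minus a subset of codimension at least two when $X$ is general, and they expected this for every $X$. Benedetti, H\"oring and Liu \cite{BHL} and Hitchin \cite{Hit25} then interpreted the fibration by Higgs bundles. For surfaces, the positivity of the tangent bundle has been studied in the del Pezzo case \cite{Mal,HLS} and in the weak del Pezzo case \cite{KKL,Zh}.

Our first result finds all surfaces for which the theorem of Kim and Lee holds. Consider the following condition on a smooth projective surface $Y$.
\begin{itemize}
\item[$(*)$] There is a dominant morphism $\Phi:T_Y^*\to B$ to an affine surface whose general fiber is an abelian surface minus a finite, possibly empty, set.
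\end{itemize}
We assume nothing about $K_Y$, the special fibers of $\Phi$, or the degrees of the tensors defining $\Phi$.

\begin{theorem}\label{t.class}
A smooth projective surface $Y$ satisfies $(*)$ if and only if it is one of the following:
\begin{itemize}
\item[(a)] an abelian or a bielliptic surface;
\item[(b)] a del Pezzo surface of degree 4;
\item[(c)] the minimal resolution of Cayley's four-nodal cubic surface.
\end{itemize}
In each case $T^*_Y\to\Spec R(Y)\cong\CC^2$ is a flat Lagrangian fibration.
\end{theorem}

The surface in (c) is the blow-up of $\PP^2$ at the six intersection points of four general lines. Its tangent bundle is known not to be big \cite[Theorem 1.3]{KKL}, but its fibration appears to be new. The fibration is not a limit of fibrations on smooth cubic surfaces, since these have no symmetric tensors of positive degree \cite{Mal,HLS}.

\begin{theorem}\label{t.cayley}
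Let $Y$ be the minimal resolution of Cayley's cubic. Then $R(Y)=\CC[H_1,H_2]$ with $H_1,H_2\in H^0(Y,\Sym^4T_Y)$, and $(H_1,H_2):T_Y^*\to\CC^2$ is a flat Lagrangian fibration. Outside three lines through the origin, every level surface is $(\CC/\ZZ[i])^2\setminus\{16\text{ points}\}$.
\end{theorem}

Thus the quartic del Pezzo surfaces are the only surfaces satisfying $(*)$ for which the abelian surfaces vary in moduli. We show in Section 2 that $(*)$ forces $Y$ to be in the list. Both proofs are completed in Section 3.

Our second result concerns higher dimensions. Let $X\subset\PP^{n+2}$, $n\ge2$, be a smooth complete intersection of two quadrics. The discriminant $P$ of its pencil is a binary form with distinct roots $\mu_1,\dots,\mu_{n+3}$. The base of the fibration $\Phi$ of \cite{BEHLV} is the space $V_{n-1}$ of binary forms of degree $n-1$. For $p\in V_{n-1}$ let $S_p=\Phi^{-1}(p)$, and let $C_p$ be the curve $w^2=pP$.

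\begin{theorem}\label{t.level}
The variety $T_X^*$ is open in a smooth symplectic variety $M$ on which $\Phi$ extends to a flat projective morphism. Its fibers $\bar S_p$ have the following description.
\begin{itemize}
\item[(a)] For every $p$, the set $\bar S_p\setminus S_p$ has dimension $n-2$.
\item[(b)] $S_p$ is smooth if and only if $pP$ has $2n+2$ distinct roots. In that case $\bar S_p$ is an abelian variety, with an isogeny onto $J(C_p)$ whose kernel is $(\ZZ/2)^{n+2}$. The set $\bar S_p\setminus S_p$ is the preimage of a translate of the locus $W_{n-2}$ of effective classes of degree $n-2$.
\item[(c)] Let $p\ne0$. Then $\bar S_p$ is a disjoint union of strata $\bar S_{p,\Delta}$, indexed by the effective divisors $\Delta=\Div s$ on $\PP^1$ with $s^2\mid pP$. Put $I=\{\mu_i\mid\mu_i\notin\Delta\}$.
\begin{itemize}
\item[(i)] $\bar S_{p,\Delta}$ is an \'etale cover, with group $(\ZZ/2)^{|I|-1}$, of the generalized Jacobian of the curve $w^2=pP/s^2$.
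\item[(ii)] $\bar S_{p,\Delta}$ has two components if all roots of $pP$ of odd multiplicity lie in $I$. Otherwise it is connected.
\item[(iii)] $\bar S_p$ is reduced and its smooth locus is $\bar S_{p,0}$.
\end{itemize}
In particular, $S_p$ has two irreducible components if every root of $p$ other than the $\mu_i$ has even multiplicity, and is irreducible otherwise.
\end{itemize}
\end{theorem}

Section 4 contains the proof and a description of $S_0$. We start from Hitchin's presentation of $\Phi$ by rank two Higgs fields on $\PP^1$. He observed from it that a general level set is an \'etale cover of an open subset of $J(C_p)$ \cite[Section 3]{Hit25}.

\section{Surfaces with a Lagrangian fibration structure on the cotangent bundle}

In this section $Y$ satisfies $(*)$. We write $\Pi:T^*_Y\to Y$ for the projection and $S_b=A_b\setminus Z_b$ for a general fiber of $\Phi$. The Hamiltonian vector field of a function $g$ is denoted by $X_g$.

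\subsection{Description of the base}

\begin{lemma}\label{l.basic}
A general fiber $S_b$ is Lagrangian and dominates $Y$. The fraction field of $R(Y)$ is $\CC(B)$. If $Y$ is rational, then $H^0(Y,T_Y)=0$.
\end{lemma}

\begin{proof}
Functions, forms and vector fields on $S_b$ extend to $A_b$. So the Liouville form is closed on $S_b$, which means that $S_b$ is Lagrangian. Every element of $R(Y)$ is constant on $S_b$, and hence lies in $\CC(B)$.

The image $\Pi(S_b)$ is not a point, because $S_b$ contains complete curves. Suppose it is dense in a curve $C$. Then $S_b$ is swept out by characteristic curves of the hypersurface $\Pi^{-1}(C)$. These are affine lines, whereas $A_b$ contains no rational curve.

A rational surface with a nonzero vector field has a nontrivial action of $\mathbb G_a$ or $\mathbb G_m$. The induced action on $T^*_Y$ has its Hamiltonian in $R(Y)$, so it preserves $S_b$. Its orbits would give rational curves in $A_b$.
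\end{proof}

For a local function $g$ on $B$, the field $X_g$ is therefore a translation invariant vector field on $A_b$. We may replace $B$ by the spectrum of a normal, finitely generated, graded subring of $R(Y)$ containing $\cO(B)$. The general fiber does not change, and $\Phi$ becomes $\CC^*$-equivariant.

\begin{proposition}\label{p.equi}
There are two homogeneous elements of $R(Y)$ of positive degree whose common zero locus in $T_Y^*$ has dimension two.
\end{proposition}

\begin{proof}
A general cotangent plane dominates $B$. By L\"uroth's theorem, the field of $\CC^*$-invariants in $\CC(B)$ is of the form $\CC(u)$.

Fix a K\"ahler form $\varpi$ in an ample class on the projective completion of the bundle $T^*_Y$. For $\alpha\in H^0(A_b,\Omega^1)$ put
$$\|\alpha\|^2=\int_{S_b}i\,\alpha\wedge\bar\alpha\wedge\varpi .$$
This is the Hodge metric of a polarized variation of weight one over an open subset of $B$. It depends only on the class of $\varpi$, so it is $\CC^*$-invariant. We use the dual norm on invariant vector fields. The Hodge bundle has semipositive curvature \cite{Gr}, so $\|X_g\|$ is plurisubharmonic in $b$.

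We need one local bound. Suppose that $g$ is holomorphic near a closed coordinate polydisc in $T_Y^*$, and that $\Phi$ is constant on the slices obtained by fixing the first two coordinates. Then $\|X_g\|$ is bounded on the general fibers containing these slices. Indeed, $\alpha(X_g)$ is constant on $S_b$, and integration over a slice gives $|\alpha(X_g)|\le {\rm const}\cdot\|\alpha\|$.

Choose $H',H''\in R(Y)$ of the same degree $m$ with nonconstant ratio $H'/H''=\varphi(u)$. Put $H=H'-\varphi(\beta_0)H''$ for a general $\beta_0$. We study the $\CC^*$-invariant prime divisors $D$ of $T_Y^*$.

Suppose that $H$ vanishes on $D$ and that $u|_D$ is not constant. Near a general point of $D$ we can write $H=t^j$, where $t,u$ are part of a coordinate system. So $\|X_u\|$ stays bounded as $t\to0$. But by homogeneity $|H|^{1/m}\|X_u\|$ is a positive function of $u$ alone. Hence there is no such $D$.

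If $u|_D$ is the constant $\beta\in\PP^1$, we say that $D$ lies over $\beta$, and we put
$$r_D=\frac{\ord_DH}{m\,\ord_Du_\beta}\ge0,$$
where $u_\beta$ is a local parameter at $\beta$. There is at least one divisor over each $\beta$. Let $r_\beta$ be the largest $r_D$ over $\beta$, and let $r=\sum_\beta r_\beta$.

We claim that $r_D=r_\beta$ for every $D$ over $\beta$. Otherwise we may assume that $\beta=0$ and $c=r_0-r_D>0$. All divisors over $\beta_0$ have positive ratio, so $r>c$. Consider the multivalued functions
$$g_s=u^sH^{1/m}\prod_{\beta\ne\infty}(u-\beta)^{-r_\beta},\qquad s\in\mathbb Q .$$
They are homogeneous of degree one, so $\|X_{g_s}\|$ is a subharmonic function of $u$ outside a finite set. If $g_s$ has order zero along some divisor over $\beta$, then a root of $u_\beta$ and $g_s$ are part of a coordinate system at a general point of that divisor. In that case $\|X_{g_s}\|$ is bounded near $\beta$.

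It follows that $\|X_{g_r}\|$ is bounded near each $\beta\ne0$, including $\infty$, and that $\|X_{g_0}\|$ and $\|X_{g_c}\|$ are bounded near $0$. The identity
$$X_{g_r}=\frac rc\,u^{r-c}X_{g_c}+\Big(1-\frac rc\Big)u^rX_{g_0}$$
shows that $\|X_{g_r}\|\to0$ as $u\to0$. A bounded subharmonic function on $\PP^1$ minus a finite set is constant. Thus $X_{g_r}=0$, which is absurd.

So the divisor of some power of $H$ is $u^*\mathfrak d$ for an effective divisor $\mathfrak d$ on $\PP^1$. Multiplying by a rational function of $u$, we get an element of $R(Y)$ with divisor $u^*\mathfrak d'$, where $\mathfrak d'$ is disjoint from $\mathfrak d$. These two divisors have no common component.
\end{proof}

The two elements define a map $T_Y^*\to\CC^2$. From now on $B$ is the normalization of $\CC^2$ in the fraction field of $R(Y)$. It is a cone with vertex $0$, and $\dim\Phi^{-1}(0)=2$.

\begin{lemma}\label{l.integral}
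Let $C\subset Y$ be an irreducible curve, and let $t,y$ be \'etale coordinates near its general point with $C=\{t=0\}$.
\begin{itemize}
\item[(a)] Let $\alpha_j$ be covectors such that $\Phi(\alpha_j)$ is bounded and $\Pi(\alpha_j)$ tends to a general point of $C$. Then $\alpha_j(t\partial_t)\to0$.
\item[(b)] For general $b$, some curve in $S_b$ dominates $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Over a dense open set $Y^0\subset Y$, the cone $\Phi^{-1}(0)$ is the zero section. By homogeneity, $(\Pi,\Phi):T^*_{Y^0}\to Y^0\times B$ is finite and surjective. Choose an affine coordinate neighborhood $U$ with $U\setminus C\subset Y^0$. A vector field $v$ on $U$ is a function on $T^*_U$. Its characteristic polynomial for this finite map gives an identity
\begin{equation}\label{eq.char}
v^\delta+c_1v^{\delta-1}+\dots+c_\delta=0,\qquad c_i\in\cO(U)[1/t]\otimes\cO(B).
\end{equation}
For general $b$, the roots are the values of $v$ on the sheets of $S_b\to Y$.

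Let $\tilde A_b\to Y$ be a resolution of $A_b\dashrightarrow Y$. Over a general point of $C$ it has the local form $t=s^k$, in coordinates $s,y$. The Liouville form is holomorphic on $\tilde A_b$, say $P\,ds+Q\,dy$. The values of $t\partial_t$ and $\partial_y$ on the corresponding sheets are $sP/k$ and $Q$.

For $v=t\partial_t$, all roots tend to zero along $C$. So $c_i\in t\,\cO(U)\otimes\cO(B)$, and (a) follows from \eqref{eq.char}.

If (b) fails, then for a Zariski dense set of $b$ all curves of $\tilde A_b$ dominating $C$ are exceptional over $A_b$. A holomorphic 1-form restricts to zero on such a curve, so $Q$ vanishes for $s=0$. Hence for $v=\partial_y$ we again have $c_i\in t\,\cO(U)\otimes\cO(B)$. By \eqref{eq.char}, the field $\partial_y$ vanishes along $C$. This is a contradiction.
\end{proof}

\subsection{Description of the rulings}

\begin{notation}
A \emph{ruling} of a smooth projective surface $W$ is a morphism $f$ to a smooth curve with general fiber $F\cong\PP^1$. Let $K_f$ be the dual of the saturated subsheaf of $T_W$ tangent to the fibers. If the base is $\PP^1$, then
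$$K_f=K_W+2F-\sum(a_C-1)C,$$
where $C$ runs over the components of the fibers and $a_C$ is the multiplicity (see \cite[Section 2]{KKL}).

The inclusion $K_f^{-1}\subset T_W$ gives a section of the pullback of $K_f$ to $T^*_W$. Its zero divisor $D_f$ is irreducible. It is the closure of the union of the conormal bundles of the smooth fibers.
\end{notation}

The divisor $D_f$ is the cone over the total dual VMRT of \cite{HR,HLS}. The idea that such divisors lie over the discriminant is due to Hwang and Ramanan \cite{HR}.

\begin{proposition}\label{p.theta}
There is an ample class $\vartheta$ on $Y$ such that $K_Y\cdot\vartheta\le0$, and $K_f\cdot\vartheta=0$ for every ruling $f$ of $Y$.
\end{proposition}

\begin{proof}
The conormal bundle of a smooth fiber is trivial, so a general point of $D_f$ lies on a complete rational curve. These curves are contracted by $\Phi$. Hence $D_f$ does not dominate $B$.

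There are countably many rulings and negative curves on $Y$. Choose $b$ very general, so that $S_b$ misses all the $D_f$ and Lemma \ref{l.integral}(b) holds for all negative curves. Let $\Gamma\subset A_b$ be a smooth ample curve avoiding $Z_b$, and put $\vartheta=\Pi_*\Gamma$. Then $K_f\cdot\vartheta=0$, and the ramification formula gives $K_Y\cdot\vartheta\le K_{A_b}\cdot\Gamma=0$.

The class $\vartheta$ is nef, it is positive on negative curves, and $\vartheta^2\ge\Gamma^2>0$. It is positive on the other curves by the Hodge index theorem. So it is ample.
\end{proof}

Let $f:Y\to E$ be a ruling. Since $\dim\Phi^{-1}(0)=2$, some $H\in R(Y)$ of degree $m>0$ is nonzero on $D_f$. Its image under $df$ is a nonzero section
$$\sigma\in H^0(Y,f^*T_E^{m})=H^0(E,T_E^m).$$
It vanishes at every critical value of $f$.

\begin{corollary}\label{c.irr}
If $Y$ is not rational, then it is abelian or bielliptic.
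\end{corollary}

\begin{proof}
If $\kappa(Y)\ge0$, then $K_Y$ is torsion because $K_Y\cdot\vartheta\le0$. A K3 surface has no symmetric tensors of positive degree \cite{Ko}, and hence neither has an Enriques surface. So $Y$ is abelian or bielliptic.

Suppose that $Y$ has a ruling $f$ over a curve $E$ of positive genus. As $\sigma\ne0$, the curve $E$ is elliptic and $f$ is smooth. Then $K_f=K_Y$ has square zero and is orthogonal to $\vartheta$. It is therefore numerically trivial, which is false.
\end{proof}

For the rest of this section $Y$ is rational. The next proof uses the classical test of Briot--Bouquet and Kowalevski: the solutions must be single valued in complex time.

\begin{proposition}\label{p.index}
Each zero of $\sigma$ has order $m(1-1/e)$ for an integer $e\ge2$, called its index. The list of indices is $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.
\end{proposition}

\begin{proof}
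Let $t=0$ be a zero of order $\nu$. On the covector $\tau\,dt\in D_f$ we have $H=\sigma(t)\tau^m$. The closure of $\Phi(D_f)$ is a curve on which $H$ is not constant. So $\Phi$ takes finitely many values on $D_f\cap\{H=1\}$. Apply Lemma \ref{l.integral}(a) to a component of multiplicity one of $f^{-1}(0)$. We get $t\,\sigma(t)^{-1/m}\to0$, so $\nu<m$. Write $1-\nu/m=r/e$ in lowest terms.

Over the regular values of $f$, take coordinates $t,y$ on $Y$ and momenta $\tau,\eta$. Then $D_f=\{\eta=0\}$, and $\partial H/\partial y=0$ on $D_f$. Thus $X_H$ is tangent to $D_f$, and it projects to the Hamiltonian vector field of $\sigma(t)\tau^m$ on $T^*_{\PP^1}$. This projection is proper over the regular values, so trajectories lift.

On the level $H=1$, the time $z$ satisfies $m\,dz=\sigma^{-1/m}dt$. After a change of the local parameter, $z=t^{r/e}$. Let $z$ run once around a small circle about $0$. The trajectory exists in $T^*_Y$ along this loop, and $t$ is multiplied by $\exp(2\pi ie/r)$. The flow along the loop is also defined for nearby initial points. On general fibers it is the identity, because $X_H$ is an invariant vector field on $A_b$. By continuity our trajectory is closed. Hence $r=1$.

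Finally $\deg T^m_{\PP^1}=2m$ gives $\sum(1-1/e)=2$. The four lists are the solutions of this equation.
\end{proof}

A singular fiber with two components has multiplicities $(1,1)$. One more blow-up gives $(1,1,1)$ or $(1,2,1)$. Blowing up a point on the double component of $(1,2,1)$ gives the chain $(1,3,2,1)$ or a fiber that is not a chain, which we denote by $(1,1,2,2)$.

\begin{lemma}\label{l.local}
Suppose that a fiber of $f$ can be contracted to a fiber of type $(1,1,1)$, $(1,2,1)$, $(1,3,2,1)$ or $(1,1,2,2)$. Then its index $e$ is at least $3$, $4$, $7$ or $12$ respectively.
\end{lemma}

\begin{proof}
Symmetric tensors descend under birational morphisms of smooth surfaces, and $\sigma$ does not change. So we may work on a blow-up of $\mathbb A^1_t\times\PP^1$ whose only singular fiber is the given one, over $t=0$.

We use the following fact, which is immediate in local coordinates. On a smooth toric surface, consider a tensor $\chi P$, where $\chi$ is a character and $P$ is a polynomial in the invariant vector fields. Suppose that $\chi P$ is regular along a toric curve on which $\chi$ has a pole of order $s$. Then $P$ is divisible by the $s$-th power of the invariant vector field vanishing on that curve.

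In the first three cases the surface is toric. The weight components of $H$ are regular. The one which gives the lowest term of $\sigma$ has the form $t^{-m/e}P$, with $P\neq0$ of degree $m$. The components $C$ of the fiber give pairwise independent linear factors of $P$, with exponents $a_Cm/e$. Hence $e\ge\sum a_C$.

In the last case let $C$ be the central component. It has multiplicity two and $C^2=-2$. It meets three components, with self-intersections $-1,-2,-2$. There is a $\CC^*$-action fixing $C$ pointwise, for which $t$ has weight two. Put $k=2m/e$, and replace $H$ by its component of weight $-k$, which gives the lowest term of $\sigma$. Near a point of $C$ choose coordinates $z,y$ of weights $1,0$. Then
$$H=z^{-k}\sum_{i=0}^{d}h_i(y)(z\partial_z)^{m-i}\partial_y^i,\qquad h_d\ne0,$$
and regularity gives $d\le m-k$. The expressions $z^{-k}h_d\partial_y^d$ glue to a section of $N_C^k\otimes T_C^d$. It has $2d-2k$ zeros.

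Let $C'$ be a neighboring component, with $C'^2=-j$. A neighborhood of $C'$ has toric charts $(z,y)$ and $(1/z,z^jy)$, where $C'=\{y=0\}$. For the $(-2)$-curves these come from the fiber $(1,2,1)$, and for the $(-1)$-curve they are the charts of the last blow-up. Let $d-r$ be the order of $h_d$ at $y=0$. Expanding in $y$, we get a nonzero regular weight component $z^{-k}y^{-r}P$. The polynomial $P$ is divisible by
$$(z\partial_z)^{m-d},\qquad (y\partial_y)^{\max(r,0)},\qquad (jy\partial_y-z\partial_z)^{\max(jr-k,0)}.$$
So $r+(jr-k)\le d$, and $h_d$ vanishes to order at least $d-(d+k)/(j+1)$. Summing over $j=1,2,2$ gives
$$2d-2k\ge 3d-\tfrac76(d+k).$$
Thus $d\ge5k$ and $m\ge6k=12m/e$.
\end{proof}

We say that $Y$ \emph{dominates} a smooth surface $W$ if there is a birational morphism $Y\to W$. Its \emph{centers} are the points blown up, including the infinitely near ones. The \emph{proper} centers are those lying on $W$. A \emph{node} of $W$ is a point where two components of multiplicity one of a fiber of some ruling meet. Every vector field on $W$ vanishes at the nodes, since it is tangent to all negative curves.

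\begin{corollary}\label{c.node}
If a center of $Y\to W$ is a node of $W$, then no center lies on its exceptional curve.
\end{corollary}

\begin{proof}
Let the node be $C_1\cap C_2$. If the fiber has other components, one of them is a $(-1)$-curve. Otherwise $K_W\cdot F=-2$ would force $C_1^2=C_2^2=-1$, and $C_1+C_2$ would be the whole fiber. So we can contract the fiber to $C_1+C_2$ without changing a neighborhood of the node. A second center would then give a fiber of type $(1,3,2,1)$ or $(1,1,2,2)$. But all indices are at most $6$.
\end{proof}

\subsection{Description of the surface}

Suppose that $Y$ dominates $W$. We identify classes on $W$ with their pullbacks. For a center $q$, let $E_q$ be the total transform of its exceptional curve, and put $w_q=E_q\cdot\vartheta>0$.

Let $f$ be a ruling of $W$. Put $\epsilon_f(q)=0$ if $q$ lies on two components of a fiber of $f$, on the surface where it is blown up. Put $\epsilon_f(q)=1$ otherwise. Blowing up $q$ adds $\epsilon_f(q)E_q$ to $K_f$. Therefore Proposition \ref{p.theta} gives, for the class $K_f$ on $W$,
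\begin{equation}\label{eq.ruling}
-K_f\cdot\vartheta=\sum_q\epsilon_f(q)\,w_q .
\end{equation}

Let $W_d$ be the del Pezzo surface of degree $d$, for $d=5,6,7$. We show in turn that $Y$ dominates $W_7$, $W_6$ and $W_5$. We use that $Y$ has no vector field, and that a vector field lifts to the blow-up of any of its zeros. In the next three proofs, a curve and its strict transforms have the same name.

\begin{lemma}\label{l.seven}
$Y$ dominates $W_7$.
\end{lemma}

\begin{proof}
As $Y\ne\PP^2$, it has a ruling $f$. Contract its fibers to get $Y\to\FF_s$ with $s$ maximal. Suppose that $s>0$. By maximality, no center lies on the negative section. By Corollary \ref{c.node}, each center is a smooth point of a fiber or a node of $f$, and the nodes can be blown up last.

Let $d_i$ be the maximal length of a chain of successively infinitely near centers of the first kind over $t_i\in\PP^1$. We may assume that all $t_i$ are finite. If $\sum d_i<s$, then $\prod(t-t_i)^{d_i}\partial_y$ is a vector field on $\FF_s$, where $y$ is the fiber coordinate on the complement of the negative section. Each blow-up in a chain lowers its order of vanishing by one. So it lifts to $Y$, a contradiction.

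Hence $\sum d_i\ge s$. Each elementary transformation along these chains lowers $s$ by one, so $Y$ dominates $\FF_0$. Since $Y\ne\FF_0$, it dominates $W_7$.
\end{proof}

\begin{lemma}\label{l.six}
$Y$ dominates $W_6$.
\end{lemma}

\begin{proof}
Suppose not. There is a morphism $Y\to\PP^2$ with at least two proper centers, and all proper centers lie on a line $L$. Let $p$ be one of them. A center $q\in E_p\setminus L$ corresponds to a line $\ell_q\ne L$ through $p$. Let $r$ denote a center on $E_q\setminus(E_p\cup\ell_q)$. The points $L\cap E_p$, $E_p\cap E_q$ and $E_q\cap E_r$ are nodes for the pencil of lines through another proper center. The point $E_q\cap\ell_q$ is a node for the pencil through $p$.

There is no center on $E_r\setminus E_q$. Indeed, after blowing up $p,q,r$ and such a point, $E_p,E_q,E_r$ form a chain of $(-2)$-curves, and $\ell_q$ is a $(-1)$-curve meeting $E_q$. After we contract $\ell_q$ and $E_q$, the curve $E_p+E_r$ is a fiber of a ruling. This contradicts Corollary \ref{c.node}.

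Suppose that there are centers $q\in E_p\setminus L$ and $q'\in E_{p'}\setminus L$ with $p\ne p'$. Blow up $p,p',q,q'$ and contract $L$. The result is a toric surface whose boundary consists of six $(-1)$-curves, so it is $W_6$.

Thus all centers of type $q$ lie over a single point $p$. Take affine coordinates $x,y$ on $\PP^2\setminus L$ such that the lines $y={\rm const}$ pass through $p$. The vector field $\partial_x$ vanishes along $L$, along $E_p$ and along each $E_q$. All other centers are nodes. So $\partial_x$ lifts to $Y$, a contradiction.
\end{proof}

\begin{lemma}\label{l.five}
$Y$ dominates $W_5$.
\end{lemma}

\begin{proof}
We first exclude one surface. Take two lines $a_1,a_2$ on $\PP^1\times\PP^1$ meeting at a point $o$. Let $W$ be the blow-up of two points $q_i,q_i'$ on each $a_i\setminus\{o\}$, and suppose that $Y$ dominates $W$.

Let $f_1,f_2$ be the two projections. Let $g$ and $g'$ be the pencils of curves of bidegree $(1,1)$ through $q_1,q_2$ and through $q_1',q_2'$. These four rulings of $W$ have reduced fibers, so
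$$K_g+K_{g'}=0,\qquad K_{f_1}+K_{f_2}=-2(a_1+a_2).$$
By \eqref{eq.ruling}, every proper center is a node of both $g$ and $g'$. The only such point is $o$. By Corollary \ref{c.node}, $Y$ is $W$ or its blow-up at $o$. On the latter surface $K_{f_1}+K_{f_2}=-2(a_1+a_2+E_o)$. In both cases this sum is negative on $\vartheta$, contrary to Proposition \ref{p.theta}.

Now suppose that $Y$ does not dominate $W_5$. Then all proper centers of $Y\to W_6$ lie on the hexagon of lines, whose vertices are nodes. Since $Y$ is not toric, some center $q$ lies on a side $D$ and is not a vertex. Let $\mathbb G_m$ be the subtorus fixing $D$ and the opposite side $D'$ pointwise. Its general orbit closures are the fibers of a ruling. Let $F_q$ be the fiber through $q$.

Consider a second center $q'$ which is not a vertex.
\begin{itemize}
\item Suppose that $q'$ lies on a side at distance two from $D$. Blow up $q,q'$ and contract the side between them. We get $\PP^2$ blown up at four general points, which is $W_5$.
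\item Suppose that $q'$ lies on a side adjacent to $D$, or on $E_q\setminus(D\cup F_q)$. Blowing up $q,q'$ gives two adjacent $(-2)$-curves and four disjoint $(-1)$-curves, two meeting each $(-2)$-curve. The $(-1)$-curves are two sides, $E_{q'}$, and $E_q$ or $F_q$ respectively. Contracting them shows that this surface is $W$.
\end{itemize}
Both cases are impossible, and the same argument applies to every center on $D\cup D'$ other than a vertex. So every center is a point of $D\cup D'$ or a node. Then $\mathbb G_m$ acts on $Y$, a contradiction.
\end{proof}

\begin{proposition}\label{p.rational}
$Y$ is a del Pezzo surface of degree 4 or the minimal resolution of Cayley's cubic.
\end{proposition}

\begin{proof}
Label the ten lines on $W_5$ as $\ell_{ij}$, with $\{i,j\}\subset\{1,\dots,5\}$, so that two lines meet exactly when their labels are disjoint. There are five rulings $f_j$. The singular fibers of $f_j$ are the curves $\ell_{ab}+\ell_{cd}$ with $\{a,b,c,d,j\}=\{1,\dots,5\}$. We say that the node $\ell_{ab}\cap\ell_{cd}$ has \emph{color} $j$. From $\ell_{ij}=-K_{W_5}-F_i-F_j$ we get $K_{f_i}+K_{f_j}=-2\ell_{ij}$. Hence, by \eqref{eq.ruling},
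\begin{equation}\label{eq.line}
2\ell_{ij}\cdot\vartheta=\sum_q\big(\epsilon_{f_i}(q)+\epsilon_{f_j}(q)\big)w_q .
\end{equation}

Suppose that some proper center $q$ is not one of the fifteen nodes. We may assume that it lies on no line except possibly $\ell_{12}$. Then $f_1$ has at least four singular fibers on $Y$, so its indices are $(2,2,2,2)$. By Lemma \ref{l.local}, each singular fiber has two components. Thus $q$ is the only center. By \eqref{eq.line} we have $(\ell_{12}-E_q)\cdot\vartheta=0$. As $\vartheta$ is ample, $q\notin\ell_{12}$. So $Y$ is a del Pezzo surface of degree 4.

In the remaining case, Corollary \ref{c.node} shows that all centers are among the fifteen nodes. Let $w_j$ be the sum of the $w_q$ over the centers of color $j$, and let $w=\sum w_j$. Then \eqref{eq.line} reads
$$\ell_{ij}\cdot\vartheta=w-\tfrac12(w_i+w_j).$$
The strict transform of $\ell_{ij}$ has positive degree. Therefore, for each line, there is a center which does not lie on it. In particular there are at least two centers.

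We claim that two centers of different colors lie on a common line. Otherwise, by symmetry, they are $q=\ell_{12}\cap\ell_{34}$ and $q'=\ell_{13}\cap\ell_{25}$. The blow-up of $W_5$ at $q,q'$ has a ruling $g$ with the singular fibers
$$\ell_{12}'+2\ell_{45}+\ell_{13}'\quad\text{and}\quad\ell_{15}+\ell_{34}'+\ell_{25}'+\ell_{14},$$
where primes denote strict transforms. There are no others, since the Picard number is $7$. Using $-K_{W_5}=\ell_{12}+\ell_{13}+\ell_{23}+2\ell_{45}$, we find
$$K_g=\ell_{12}+\ell_{13}-\ell_{23}+\ell_{45}-E_q-E_{q'}.$$
Since $w_q\le w_5$ and $w_{q'}\le w_4$, we have
$$K_g\cdot\vartheta\ge2w-w_1-\tfrac32(w_4+w_5)>0.$$
This contradicts \eqref{eq.ruling} and proves the claim.

If two colors occur, we may therefore assume that $\ell_{12}\cap\ell_{34}$ and $\ell_{12}\cap\ell_{35}$ are centers. Take a center outside $\ell_{12}$. By the claim, it has color $5$ or lies on $\ell_{34}$, and it has color $4$ or lies on $\ell_{35}$. This is impossible, because $\ell_{34}$ and $\ell_{35}$ are disjoint and their other nodes have colors $1$ and $2$.

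So all centers have the same color $j$. Three centers would give three indices $\ge4$ for $f_j$, contrary to Proposition \ref{p.index}. Hence there are exactly two. View $f_j$ as the pencil of conics through four points of $\PP^2$. Then $Y$ is the blow-up of the six intersection points of the four lines which form two singular conics.
\end{proof}

\section{Level surfaces for Cayley's cubic}

In this section $Y$ is the blow-up of $\PP^2$ at the six intersection points of four general lines. In the dual plane $\check\PP^2$, these points correspond to the six lines joining four general points. We construct the fibration on $T^*_{\check\PP^2}$, and then move it to $Y$ by projective duality, that is, by a Mukai flop.

\subsection{Description of the dual plane}
Let
$$\Lambda=\{(a_1,a_2)\in\ZZ[i]^2\mid a_1\equiv a_2 \bmod (1+i)\},\qquad A=\CC^2/\Lambda .$$
As $\Lambda$ is a free $\ZZ[i]$-module, $A\cong(\CC/\ZZ[i])^2$. Let $G$ be the group generated by the scalar $i$, the matrix ${\rm diag}(1,-1)$ and the exchange of the coordinates. This is the reflection group $G(4,2,2)$, of order $16$. The following quotient is one of those found by Kaneko, Tokunaga and Yoshida \cite{KTY}. We include a proof.

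\begin{lemma}\label{l.quotient}
There is an isomorphism $A/G\cong\check\PP^2$ for which $A\to\check\PP^2$ is branched exactly over the six lines, with index two. The preimage $Z$ of their intersection points consists of $16$ points.
\end{lemma}

\begin{proof}
Let $\Gamma_1=\ZZ[i]\rtimes\langle i\rangle$ and $\Gamma=\Gamma_1^2\rtimes\mathfrak S_2$. The map $\CC\to\CC/\Gamma_1=\PP^1$ has three branch points, of indices $2,4,4$. So $\CC^2\to\CC^2/\Gamma=\Sym^2\PP^1$ is branched over a conic, with index $2$, and over three tangent lines, with indices $2,4,4$.

The homomorphism
$$\Gamma_1\to\ZZ[i]/(1+i)\times\langle i\rangle/\{\pm1\}\cong(\ZZ/2)^2$$
extends to $\Gamma$, by summing over the two factors and sending $\mathfrak S_2$ to zero. Its kernel is $\Lambda\rtimes G$. Thus $A/G\to\Sym^2\PP^1$ is a $(\ZZ/2)^2$-cover branched only over the three lines. It must be the map $(x_0:x_1:x_2)\mapsto(x_0^2:x_1^2:x_2^2)$. After scaling the coordinates, the preimage of the conic consists of the four lines $x_0\pm x_1\pm x_2=0$. So $A\to A/G$ is branched with index two over these lines and over $x_1x_2=0$. These are the six lines joining the points $(1:\pm1:0)$ and $(1:0:\pm1)$.

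Over each of the three double points the stabilizer is $(\ZZ/2)^2$, so there are four preimages. The four points of $A$ killed by $1+i$ are fixed by $G$, and hence are the preimages of the four triple points. So $|Z|=12+4$.
\end{proof}

\subsection{Description of level surfaces}
Write $T^*_A=A\times V$, with coordinates $p_1,p_2$ on $V$. Then $\CC[V]^G=\CC[H_1,H_2]$, where
$$H_1=p_1^4+p_2^4,\qquad H_2=p_1^2p_2^2 .$$
Let $V^0\subset V$ be the complement of the six lines fixed by reflections. It is an \'etale cover of the complement of the three lines $H_2(H_1^2-4H_2^2)=0$ in $V/G=\CC^2$.

Projective duality identifies the complements of the zero sections in $T^*_{\check\PP^2}$ and $T^*_{\PP^2}$, and it preserves the Liouville forms. Explicitly, let $(\alpha,\beta)\in\check\PP^2$ be the line $x+\alpha y=\beta$. The covector $r(d\beta-y\,d\alpha)$ corresponds to $r(dx+\alpha\,dy)$ at the point $(\beta-\alpha y,y)$. We obtain a rational map
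$$\Psi:A\times V\dashrightarrow T^*_{\check\PP^2}\dashrightarrow T^*_{\PP^2}\dashrightarrow T_Y^* .$$
It preserves the symplectic forms and is birationally the quotient by $G$.

\begin{lemma}\label{l.psi}
$\Psi$ is an \'etale morphism on $(A\setminus Z)\times V^0$. The points over the line dual to a blown-up point $q$ are sent to $\Pi^{-1}(E_q)$.
\end{lemma}

\begin{proof}
A point of $\check\PP^2$ outside the six lines is a line in $\PP^2$ missing the six points. So $\Psi$ is regular over it.

Consider a point of $A\setminus Z$ over the line dual to $q$. Choose $x,y$ centered at $q$, so that this line is $\beta=0$. There are local coordinates $s,\alpha$ on $A$ with $\beta=s^2$, and $s\mapsto-s$ is a reflection $\rho\in G$. Write a covector as $P\,ds+Q\,d\alpha$. For $s=0$, it is fixed by $\rho$ if $P=0$, and by the reflection $-\rho\in G$ if $Q=0$. So $PQ\ne0$ for covectors in $V^0$.

In the coordinates $y$ and $z=x/y$ on $Y$, the duality formula sends this covector to
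$$-Q\,dz-\frac{P^2}{4Q}\,dy\qquad\text{at the point}\qquad y=-\frac{2sQ}{P},\quad z=-\alpha-\frac{sP}{2Q}.$$
This is regular, and $s=0$ is mapped over $E_q=\{y=0\}$. A morphism which preserves symplectic forms is \'etale.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t.cayley}]
In the above coordinates, $s^2=\beta$, $s\partial_s=2\beta\partial_\beta$ and $\partial_s^2=4\beta\partial_\beta^2$ as symmetric tensors. So $G$-invariant tensors on $A$ descend to tensors on $\check\PP^2$ which are regular in codimension one, and hence everywhere. By duality, $H_1$ and $H_2$ are regular on $T^*_{\PP^2}$. By Lemma \ref{l.psi} they have no pole along $\Pi^{-1}(E_q)$. So they lie in $H^0(Y,\Sym^4T_Y)$.

Conversely, an element of $R(Y)$ pulls back to a function on $(A\setminus Z)\times V^0$, which must be a $G$-invariant function on $V^0$. It extends to $V$, because $\Psi$ is regular on $\{a\}\times(V\setminus0)$ for general $a$. Thus $R(Y)=\CC[H_1,H_2]$.

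The variety $T=T^*_Y\times_{V/G}V^0$ is smooth, symplectic, and birational to $A\times V^0$ over $V^0$. A rational map from a smooth variety to an abelian variety is a morphism. So we have a birational morphism $T\to A\times V^0$. It preserves the symplectic forms, so it is \'etale, and hence an open immersion.

By Lemma \ref{l.psi} its image contains $(A\setminus Z)\times V^0$. Each point of $Z$ lies on two curves which map to different branch lines. These curves are sent to disjoint exceptional curves of $Y$, so the image misses $Z\times V^0$. Hence every level surface over $V^0/G$ is $A\setminus Z$.

In particular $Y$ satisfies $(*)$. By Lemma \ref{l.basic} the fibration is Lagrangian. By Proposition \ref{p.equi} its zero fiber has dimension two. By homogeneity and semicontinuity all fibers have dimension two, so the map is flat.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t.class}]
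A surface satisfying $(*)$ is in the list by Corollary \ref{c.irr} and Proposition \ref{p.rational}.

For the converse, case (b) is \cite[Theorems 1.1 and 1.2]{KL}, with the flatness proved there, and case (c) is Theorem \ref{t.cayley}. In case (a), $Y$ is the quotient of an abelian surface $A'$ by a free action of a cyclic group $G'$, possibly trivial, which acts faithfully on $V'=H^0(A',\Omega^1)$ and fixes a line. The map $T^*_Y=(A'\times V')/G'\to V'/G'\cong\CC^2$ has the required properties.
\end{proof}

\begin{remark}
The finiteness of the removed set in $(*)$ is essential. A section of $T^2_{\PP^1}$ with four simple zeros fibers $T^*_{\PP^1}$ in punctured elliptic curves. So the cotangent bundle of $\PP^1\times\PP^1$ is fibered in abelian surfaces minus curves.
\end{remark}

\section{Level sets for intersections of two quadrics}

Put $N=n+3$. Choose a coordinate $t$ on $\PP^1$ with $P=\prod_{i=1}^N(t-\mu_i)$, and view $V_d=H^0(\PP^1,\cO(d))$ as the space of polynomials of degree at most $d$. In suitable coordinates, $X$ is given by
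$$\sum\frac{x_i^2}{P'(\mu_i)}=\sum\frac{\mu_ix_i^2}{P'(\mu_i)}=0 .$$

\subsection{Description of $\Phi$}
We recall the construction of \cite{Hit25}. A covector at $[x]\in X$ has the form $\sum y_i\,dx_i/P'(\mu_i)$ with $\sum x_iy_i/P'(\mu_i)=0$. The pair $(x,y)$ is determined up to
\begin{equation}\label{eq.gauge}
(x_i,y_i)\mapsto(\lambda x_i,\ \lambda^{-1}y_i+l(\mu_i)x_i),\qquad \lambda\in\CC^*,\ l\in V_1 .
\end{equation}
By Lagrange interpolation, the three equations on $(x,y)$ say exactly that there are $c\in V_n$, $a\in V_{n+1}$ and $b\in V_{n+2}$, necessarily unique, with
\begin{equation}\label{eq.values}
c(\mu_i)=x_i^2,\qquad a(\mu_i)=x_iy_i,\qquad b(\mu_i)=y_i^2 .
\end{equation}
Then $a^2-bc=pP$ for some $p\in V_{n-1}$, which is invariant under \eqref{eq.gauge}. The $n$ coefficients of $p$ are quadratic tensors. They are linearly independent, since every $p$ occurs by Lemma \ref{l.dim} below. As $h^0(X,\Sym^2T_X)=n$ \cite{BEHLV}, the map $(x,y)\mapsto p$ is $\Phi$.

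\subsection{Description of $M$}
Let $\cH$ be the moduli space of stable pairs $(E,\phi)$ on $\PP^1$, where $E$ has rank $2$ and degree $-1$, and $\phi:E\to E(n+1)$ is traceless. By \cite{Ni}, it is quasi-projective and $h=-\det\phi:\cH\to V_{2n+2}$ is proper. We can write
$$E=\cO(k)\oplus\cO(-k-1),\qquad\phi=\begin{pmatrix}a&-b\\c&-a\end{pmatrix},$$
with $k\ge0$, $c\in V_{n-2k}$, $a\in V_{n+1}$ and $b\in V_{n+2k+2}$. Stability means that $c\ne0$.

Let $M$ be the space of isomorphism classes of stable pairs together with an isomorphism $\delta:\det E\to\cO(-1)$ and vectors $v_i\in E_{\mu_i}$ such that
$$\phi(\mu_i)=\delta(\,\cdot\wedge v_i)\,v_i\qquad(1\le i\le N).$$
Here $\cO(1)$ is trivialized over $\mathbb A^1$. For $v_i=(y_i,x_i)$ this condition is \eqref{eq.values}. Since $c\ne0$, some $v_i$ is nonzero. So the group $\{\pm1\}$ of automorphisms of $(E,\delta,\phi)$ acts freely on the choices of $(v_i)$.

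The map $v\mapsto\delta(\,\cdot\wedge v)v$ identifies $\CC^2/\{\pm1\}$ with the nilpotent cone of $\mathfrak{sl}_2$. \'Etale locally on $\cH$, the choices of $(v_i)$ therefore form a finite scheme over $\cH$, and $M$ is its quotient by $\{\pm1\}$. Thus $M$ is a scheme finite over $\cH$. Its quotient by the group $\{\pm1\}^N/\{\pm1\}$ of sign changes is $h^{-1}(P\cdot V_{n-1})$. The map
$$\bar\Phi=h/P:M\to V_{n-1}$$
is projective.

Let $M_k\subset M$ be the locus with a given $k$. The automorphisms of $\cO\oplus\cO(-1)$ of determinant one act by \eqref{eq.gauge}. So the open set $M_0$ is $T^*_X$, and $\bar\Phi$ extends $\Phi$.

\begin{lemma}\label{l.smooth}
$M$ is smooth of pure dimension $2n$.
\end{lemma}

\begin{proof}
Consider triples $(E,\delta,\phi)$ with unimodular frames at the $\mu_i$, and the map to $\mathfrak{sl}_2^N$ given by the values $\phi(\mu_i)$. Its relative deformation complex is
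$$\mathcal C=\Big[\mathfrak{sl}(E)\big(-\textstyle\sum\mu_i\big)\xrightarrow{\ [\,\cdot\,,\phi]\ }\mathfrak{sl}(E)\otimes K_{\PP^1}\Big].$$
By stability, no nonzero traceless endomorphism commutes with $\phi$. So $\mathbb H^0(\mathcal C)=0$, and $\mathbb H^2(\mathcal C)=0$ by Serre duality. The map is therefore smooth, of relative dimension $-\chi(\mathcal C)=3N-6$. Its base change to $(\CC^2)^N$ is smooth of dimension $5N-6$, and is a principal ${\rm SL}_2^N$-bundle over $M$. Hence $M$ is smooth of dimension $2N-6=2n$.
\end{proof}

\begin{lemma}\label{l.dim}
For every $p\in V_{n-1}$ and $0\le k\le n/2$, the set $M_k\cap\bar S_p$ is nonempty of dimension $n-2k$.
\end{lemma}

\begin{proof}
It suffices to work in $\cH$. Automorphisms of $E$ rescale $c$ and add multiples of $c$ to $a$, and $b$ is determined by $a$ and $c$. So a point is given by the divisor $\Div c$, of degree $n-2k$, and a square root $a$ of $pP$ on this divisor. For general $c$ the number of square roots is finite and nonzero.

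At a point of multiplicity $r$ in $\Div c$, two square roots agree up to sign modulo the $\lceil r/2\rceil$-th power of the maximal ideal. So they depend on at most $\lfloor r/2\rfloor\le r-1$ parameters. The position of the point gives one more parameter. The total dimension is therefore $n-2k$.
\end{proof}

\subsection{Description of level sets $S_p$}

\begin{proof}[\bf Proof of Theorem \ref{t.level}]
By the two lemmas, $M\setminus T^*_X$ has codimension two in the smooth variety $M$. So the symplectic form extends to $M$ and stays nondegenerate. All fibers of $\bar\Phi$ have dimension $n$. Hence $\bar\Phi$ is flat, and its fibers are local complete intersections of pure dimension $n$. Part (a) follows from Lemma \ref{l.dim}.

Let $p\ne0$. Then $pP$ has at least four simple roots, so $C_p$ is integral. By \cite[Proposition 3.6]{BNR}, direct image identifies the compactified Jacobian of $C_p$ in degree $n$ with $h^{-1}(pP)$. Line bundles correspond to fields $\phi$ without zeros. As is usual for singular Hitchin fibers (compare \cite{GO}), we let $\bar S_{p,\Delta}$ be the locus where the zero divisor of $\phi$ is $\Delta=\Div s$.

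The pairs $(E,\phi/s)$ correspond to the line bundles of degree $n'=n-\deg\Delta$ on the curve $C':w^2=pP/s^2$, which has arithmetic genus $n'\ge1$. On this stratum $v_i\ne0$ exactly when $\mu_i\in I$. So the stratum is an \'etale cover of ${\rm Pic}^{n'}(C')$ with group $\{\pm1\}^I/\{\pm1\}$. This proves (c)(i).

A general line bundle is $\cO(z_1+\dots+z_{n'})$ for a unique effective divisor. It has $k=0$, and the roots of $c/s$ are the $t(z_j)$. By \eqref{eq.values}, the cover is obtained generically by adjoining square roots of the ratios of the $c(\mu)$, for $\mu\in I$. For $J\subset I$ put $P_J=\prod_{\mu\in J}(t-\mu)$. By Kummer theory, the number of components equals the number of subsets $J$ of even size for which $\prod_jP_J(t(z_j))$ is a square in the function field of $\Sym^{n'}C'$. This happens exactly when $P_J$ is a square in $\CC(C')$. So $J$ is empty, or it is the set of all roots of $pP$ of odd multiplicity. This proves (c)(ii).

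Along $\bar S_{p,0}$, the scheme $\bar S_p$ is \'etale over ${\rm Pic}^n(C_p)$, and hence smooth. The other strata have smaller dimension. So the local complete intersection $\bar S_p$ is reduced.

Suppose that $\phi(t_0)=0$ at some point of $M$. If $t_0$ is not one of the $\mu_i$, then $p(t_0)$ is quadratic in the entries of $\phi(t_0)$. If $t_0=\mu_i$, then $v_i=0$, and
$$P'(\mu_i)\,p(\mu_i)=2a'(\mu_i)x_iy_i-b'(\mu_i)x_i^2-c'(\mu_i)y_i^2$$
is quadratic in $v_i$. In both cases the differential of the function $p(t_0)$ vanishes at this point, so the fiber is singular there. This proves (c)(iii). The last assertion of (c) follows, since $S_p$ and $\bar S_{p,0}$ are dense in $\bar S_p$.

Every stratum meets $M_0$, and the zero section consists of critical points of $\Phi$. So $S_p$ is smooth exactly when $pP$ has $2n+2$ distinct roots. In that case $\bar S_p$ is a connected \'etale $(\ZZ/2)^{n+2}$-cover of ${\rm Pic}^n(C_p)$. If $E$ is the direct image of $L$, then $k\ge1$ if and only if $H^0(E(-1))\ne0$. This says that the line bundle $L(-1)$, of degree $n-2$, is effective. This proves (b).
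\end{proof}

\begin{remark}
The level set $S_0$ can be read off from \eqref{eq.values}. If $a^2=bc$ and $c\ne0$, then $(c,a,b)=(ug_1^2,\,ug_1g_2,\,ug_2^2)$ for some $0\le j\le n/2$, a nonzero $u\in V_{n-2j}$, and coprime forms $g_1\in V_j$ and $g_2\in V_{j+1}$. So $S_0$ consists of the covectors
$$(x_i,y_i)=\big(z_i\,g_1(\mu_i),\ z_i\,g_2(\mu_i)\big),\qquad z_i^2=u(\mu_i).$$
The case $j=0$ gives the zero section. The image in $X$ of the other covectors was determined in \cite[Proposition 1]{Hit25}.
\end{remark}

\begin{remark}
For $n=2$, the kernel of the isogeny in (b) is the whole 2-torsion subgroup, and $W_0$ is a point. So $S_p\cong J(C_p)\setminus\{16\text{ points}\}$. If $p(\mu_i)=0$, then $S_p$ has two components. This agrees with \cite[Theorem 1.2]{KL}, with one adjustment. By (c)(ii), the curve along which the two components meet, called $E'_{b_i}$ there, is the disjoint union of two elliptic curves.
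\end{remark}

\end{document}
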